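\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\ma}{\mathrm a}
\newcommand{\mn}{\mathrm n}
\newcommand{\mw}{\mathrm w}
\newcommand{\nr}{\mathrm N}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ad}{\mathrm{Ad}}
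\newcommand{\Pic}{\Pi_{\mathrm{cus}}}
\newcommand{\ul}{\underline l}
\newcommand{\bsl}{\backslash}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Equidistribution and subconvexity for Hilbert modular forms]
{A short proof of the Sugiyama--Tsuzuki theorems on central $L$-values
of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F41, 11F72.}
\keywords{Relative trace formulas, central $L$-values, Poincar\'e series,
subconvexity}

\begin{document}

\begin{abstract}
Sugiyama and Tsuzuki proved (i) an equidistribution theorem for the Satake
parameters of Hilbert newforms weighted by $L(1/2,\pi)L(1/2,\pi\otimes\eta)$,
and (ii) a subconvex bound for this product in the weight aspect. We deduce
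both from one absolutely convergent integral of a hyperbolic Poincar\'e series.
The proof uses no regularized periods, no Green functions and no Legendre or
hypergeometric functions. It also admits weight $4$, gives smaller error terms
in (i), and lowers the exponent in (ii) from $7/8$ to $5/6$ for quadratic
characters $\eta$ of any signature.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give short proofs of the two main results of
Sugiyama and Tsuzuki \cite[Theorems 1.1 and 1.3]{ST}. Let $F$ be a totally real
field with integer ring $\fo$, discriminant $D_F$ and adele ring $\A$. Write
$\Sigma_\infty$ for its set of real places, and $\fp_v$, $\varpi_v$, $q_v$ for
the prime ideal, a prime element and the residual cardinality at a finite place
$v$. A \emph{weight} is a family $l=(l_v)_{v\in\Sigma_\infty}$ of positive even
integers; we set
\[
\ul=\min_v l_v,\qquad \|l\|=\prod_v l_v,\qquad
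C_l=\prod_v\frac{2\pi\,(l_v-2)!}{\{(l_v/2-1)!\}^2}.
\]
For an ideal $\fn\subset\fo$, let $\Pic(l,\fn)$ consist of the cuspidal
representations $\pi$ of $\PGL(2,\A)$ which are discrete series of weight $l_v$
at each real place $v$ and whose conductor $\ff_\pi$ divides $\fn$. Those with
$\ff_\pi=\fn$ form the subset $\Pic^*(l,\fn)$. Our $L$-functions include their
gamma factors unless they carry the subscript ``fin''. The superscript $S_\pi$
means that the Euler factors at the places with $\ord_v\ff_\pi\geq2$ are
omitted.

Let $\eta$ be a quadratic (in particular non-trivial) idele class character
with conductor $\ff$, and $\tilde\eta$ the associated character of ideals prime
to $\ff$. For $\fn$ prime to $\ff$, set
\[
\sigma(\fn)=\tilde\eta(\fn)\prod_{v\in\Sigma_\infty}\eta_v(-1).
\]
For $F=\Q$, odd $\eta$ and prime level, Ramakrishnan and Rogawski \cite{RR}
used Jacquet's relative trace formula \cite{J86} to find the limiting
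distribution of Satake parameters weighted by $L(1/2,\pi)L(1/2,\pi\otimes\eta)$.
Michel and Ramakrishnan \cite{MR} made their formula exact, and Feigon and
Whitehouse \cite{FW} treated totally real fields, for square-free levels and
totally odd $\eta$. The last two restrictions were lifted in \cite{ST}.

To state the result, let $S$ be a finite set of finite places prime to $\ff$,
and $\mathfrak X_S=\prod_{v\in S}\C/\frac{4\pi i}{\log q_v}\Z$. If $\pi$ has
Satake parameters $q_v^{\pm\nu_v/2}$ at $v\in S$, put
$\nu_S(\pi)=(\nu_v)_{v\in S}$. A function $\alpha((s_v)_{v\in S})$ on
$\mathfrak X_S$ is \emph{even} if it is even in each variable. It is then a
function of the $x_v=q_v^{s_v/2}+q_v^{-s_v/2}$, which run over $[-2,2]^S$ on the
purely imaginary locus. On this cube we have the probability measure
\begin{equation}\label{mu}
d\mu_S^\eta=\prod_{v\in S}
\frac{q_v-\eta_v(\varpi_v)}
{(q_v^{1/2}+q_v^{-1/2}-x_v)(q_v^{1/2}+q_v^{-1/2}-\eta_v(\varpi_v)x_v)}\,
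\frac{\sqrt{4-x_v^2}}{2\pi}\,dx_v .
\end{equation}
Finally, let $\nu(\fn)=\prod_{\ord_v\fn\geq2}(1-\beta_v)$, where
$\beta_v=(q_v^2-q_v)^{-1}$ if $\ord_v\fn=2$ and $\beta_v=q_v^{-2}$ if
$\ord_v\fn\geq3$.

\begin{thm}\label{ED}
Suppose $\ul\geq4$. Let $\fn$ be an ideal prime to $\ff$ and to $S$ such that
$\sigma(\fn)=1$ and $\eta_v(\varpi_v)=-1$ for all $v\mid\fn$. For every even
holomorphic function $\alpha$ on $\mathfrak X_S$ and every $\e>0$,
\begin{multline*}
\frac{C_l}{\nr(\fn)}\sum_{\pi\in\Pic^*(l,\fn)}
\frac{L(1/2,\pi)L(1/2,\pi\otimes\eta)}{L^{S_\pi}(1,\pi;\Ad)}\,\alpha(\nu_S(\pi))\\
=4D_F^{3/2}\,\nu(\fn)\,L_\fin(1,\eta)\int\alpha\,d\mu_S^\eta
+O_{\e,l,\eta,\alpha}\bigl(\nr(\fn)^{-1+\e}\bigr).
\end{multline*}
For square-free $\fn$ the error is
$O_{\e,l,\eta,\alpha}(\nr(\fn)^{-\ul/2+1/2+\e})$.
\end{thm}

This contains \cite[Theorem 1.1]{ST}, where $\ul\geq6$ and the two exponents
are an unspecified $-\delta<0$ and $-\ul/2+1+\e$. The sequel
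\cite[Theorem 1]{ST2} has the exponent $-\min\{1,(\ul/2-1)/[F:\Q]\}+\e$ for
general $\fn$.

In the weight aspect, convexity bounds the product of the two central values by
$\|l\|^{1+\e}$. Subconvex bounds for $\GL(2)$ over any number field are due to
Michel and Venkatesh \cite{MV}; see Yang \cite{Yang} for explicit exponents in
that generality. In our setting we obtain the following.

\begin{thm}\label{SC}
Suppose $\ul\geq4$. Let $\eta$ be any quadratic idele class character and $\fn$
any ideal prime to its conductor $\ff$. Put $T=\nr(\fn)\|l\|$. For all
$\pi\in\Pic(l,\fn)$ and $\e>0$,
\[
|L_\fin(1/2,\pi)L_\fin(1/2,\pi\otimes\eta)|\ll
(T\,\nr(\ff))^{\e}\bigl\{T^{5/6}\nr(\ff)^{1/6}+T^{1/2}\nr(\ff)^{1/2}\bigr\},
\]
where the implied constant depends only on $F$ and $\e$.
\end{thm}

This contains \cite[Theorem 1.3]{ST}, which is the bound
$\nr(\ff)^{3/4+\e}\nr(\fn)^{1+\e}\|l\|^{7/8+\e}$ for $\ul\geq6$ and totally odd
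$\eta$.

Both theorems come from the relative trace formula for the split torus
(Theorem~\ref{RTF}), with the test function of \cite{RR}. In \cite{RR} the
formula is reached by truncating a double integral with two complex parameters,
and in \cite{ST} by renormalizing an automorphic Green function and then
regularizing its period. The closest recent work is that of Wei, Yang and Zhao
\cite{WYZ}, for trivial $\eta$ and level $\fo$ or a prime. It uses meromorphic
continuation in two variables. All three papers express the archimedean orbital
integrals by hypergeometric or Legendre functions. The present proof is shorter
for three reasons.

\begin{enumerate}
\item We carry out the two torus integrations one after the other. The first
turns the kernel into a Poincar\'e series with an elementary summand. In the
second, the singular double cosets, kept together, form a theta series to which
Riemann's splitting applies. Nothing diverges.
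\item The regular orbital integrals are estimated by the triangle inequality.
This already saves $l_v^{1/2}$ at a real place, whatever the sign of $\eta_v$,
and the square root of the conductor at a place dividing $\ff$. The same
estimate proves all the convergence that the Poincar\'e series requires beyond
its singular part.
\item The contribution of old forms is read off from two orthogonal
decompositions of a space of polynomials. No explicit orthogonal basis, such as
those of \cite{Sug} and \cite{BM}, is needed.
\end{enumerate}

The ingredients have classical sources. The Poincar\'e series is an adelic form
of Zagier's series $\sum(az^2+bz+c)^{-k}$ with square discriminant \cite{Z};
periods of such series were computed by Kohnen and Zagier \cite{KZ}. Its
archimedean factor is essentially the Shintani function of \cite[\S3]{ST}.
The interpretation of singular orbits as Tate integrals goes back to \cite{J86},
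and divisor functions occur as unramified orbital integrals in \cite{ST} and
\cite{WYZ}. The argument in (3) is the Christoffel--Darboux argument for a
Bernstein--Szeg\H{o} weight \cite[Chapter XI]{Sz}. We pass to newforms by
inclusion and exclusion, as in \cite{ST2}, and use the amplifier of Duke,
Friedlander and Iwaniec \cite{DFI}. No result of \cite{ST} is assumed. We do not
rederive its closed formulas for the regular orbital integrals, since neither
theorem needs them.

Section 2 lists the standard facts on $\GL(2)$ that we use. The Poincar\'e
series is introduced in \S3, and its period is computed spectrally in \S4 and
geometrically in \S5. Theorem~\ref{ED} is proved in \S6 and Theorem~\ref{SC}
in \S7.

\medskip\noindent
{\bf Basic notation and convention}: The symbol $\delta(\cdot)$ is the indicator
of a condition, $\tau$ is the divisor function on ideals, and $x_+=\max(x,0)$.
We put $k_v=l_v/2$. Implied constants may depend on $F$. We write $\zeta_v$ for
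the local factors of the completed zeta function $\zeta_F$. At a real place,
$\zeta_v(s)=\pi^{-s/2}\Gamma(s/2)$ and
\begin{equation}\label{gamma}
L(\tfrac12,\pi_v)=L(\tfrac12,\pi_v\otimes\eta_v)=\frac{2\Gamma(k_v)}{(2\pi)^{k_v}},
\qquad L(1,\pi_v;\Ad)=\frac{2\Gamma(l_v)}{\pi(2\pi)^{l_v}}.
\end{equation}
In local computations we often drop the index $v$.

\section{Preliminaries}

From here up to Theorem~\ref{RTF} we assume only that $\ul\geq4$, that
$\eta^2=\mathbf 1$, and that $\fa$, $\fn$ and the conductor $\ff$ of $\eta$ are
pairwise coprime integral ideals. We denote by $m_v$, $n_v$, $e_v$, $d_v$ the
orders at $v$ of $\fa$, $\fn$, $\ff$ and the different of $F$, respectively.

\subsection{Groups, measures and Gauss sums}
Let $G=\PGL(2)$ and
\[
\ma(t)=\mat t001,\qquad \mn(x)=\mat1x01,\qquad
\bar\mn(x)=\mat10x1,\qquad \mw=\mat0110 .
\]
Let $H=\{\ma(t)\}$ be the diagonal torus and $\bK_0(\fn)$ the usual Hecke
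congruence subgroup of the finite adelic points of $G$. Put
$\iota(\fn)=[\bK_0(\fo):\bK_0(\fn)]=\nr(\fn)\prod_{v\mid\fn}(1+q_v^{-1})$.
At finite places, $\fo_v^\times$ and $G(\fo_v)$ get volume $1$. At real places,
$d^\times t=dt/|t|$ and $dg=|t|^{-1}dx\,d^\times t\,d\kappa$ for
$g=\mn(x)\ma(t)\kappa$, where $d\kappa$ is the probability measure on the
rotation group.

Let $\psi$ be the character of $F\bsl\A$ with $\psi_v(x)=e^{2\pi ix}$ at real
places. The Fourier transform $\hat\phi(t)=\int\phi(x)\psi(-xt)\,dx$ is taken
with self-dual measures, so that $\fo_v$ has volume $q_v^{-d_v/2}$. Define
$h\in G(\A)$ by $h_v=\mn(\varpi_v^{-e_v})$ for $v\mid\ff$ and $h_v=1$ otherwise,
and set
\[
\cG=\prod_{v<\infty}\cG_v,\qquad
\cG_v=\int_{\ord_vt=-d_v}\psi_v(t\varpi_v^{-e_v})\,\eta_v(t)\,d^\times t .
\]
If $v\nmid\ff$, then $\cG_v=\eta_v(\varpi_v)^{d_v}$. If $v\mid\ff$, then
$|\cG_v|=q_v^{e_v/2}\operatorname{vol}(1+\varpi_v^{e_v}\fo_v,d^\times t)$, and
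the same integral over any other shell $\ord_vt=j$ vanishes.

\subsection{Whittaker functions}
We recall newform theory and the integrals of Hecke and Rankin--Selberg
(\cite{Cas}, \cite{JL}, \cite{J72}). For $\pi\in\Pic(l,\fn)$, let $\cB_\pi$ be an
orthonormal basis of the space of $\bK_0(\fn)$-invariant holomorphic forms of
weight $l$ in $\pi$. The expansion $\varphi(g)=\sum_{\xi\in F^\times}W(\ma(\xi)g)$
identifies this space with a tensor product of local spaces, whose elements we
describe by the functions $W_v(t)=W_v(\ma(t))$. At a real place the local space
is spanned by $W_v^0(t)=2t^{k_v}e^{-2\pi t}\delta(t>0)$. At a finite place, with
$c=\ord_v\ff_\pi$, it consists of the $\fo_v^\times$-invariant functions such
that
\begin{equation}\label{old}
\sum_{j\in\Z}W_v(\varpi_v^{j-d_v})X^j=\frac{p(X)}{Q_v(X)},\qquad
p\in\C[X],\quad\deg p\leq n_v-c .
\end{equation}
Here $L(s,\pi_v)=Q_v(q_v^{1/2-s})^{-1}$. The polynomial $Q_v$ is real and has no
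zero in $|X|\leq1$. It has degree $2$ if $c=0$, equals $1\pm X/q_v$ if $c=1$,
and equals $1$ if $c\geq2$. The new vector $W_v^0$ corresponds to $p=1$, and the
newform $\varphi_\pi$ to $\prod_vW^0_v$.

If $W=\prod_vW_v$, then for $\operatorname{Re}s$ large
\begin{equation}\label{hecke}
\int_{F^\times\bsl\A^\times}\varphi(\ma(t)h)\eta(t)|t|^s\,d^\times t
=\prod_v\int_{F_v^\times}W_v(\ma(t)h_v)\eta_v(t)|t|^s\,d^\times t .
\end{equation}
The left-hand side converges absolutely for all $s$. We denote its value at
$s=0$ by $Z^\eta(\varphi)$, and by $Z(\varphi)$ the same integral with $\eta$
and $h$ replaced by $1$. Moreover,
\begin{equation}\label{RS}
\|\varphi\|^2=2D_F\,L(1,\pi;\Ad)\prod_v
\frac{\zeta_v(2)}{\zeta_v(1)L(1,\pi_v;\Ad)}\int_{F_v^\times}|W_v(t)|^2\,d^\times t,
\end{equation}
and the factor at a finite place $v$ is $1$ if $c=0$ and $W_v=W_v^0$. (To check
the constant, unfold $|\varphi|^2$ against the spherical Eisenstein series.
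Our measure on $G(\A)$ gives $\mn(F)\bsl\mn(\A)$ the volume $D_F^{1/2}$, and the
Eisenstein series has the same residue at $s=1$ as
$D_F^{-1/2}\zeta_F(2s-1)/\zeta_F(2s)$.)

\subsection{The kernel function}
At a finite place let $f_v$ be the characteristic function of the image in
$G(F_v)$ of
\[
M_v=\bigl\{\mat abcd\in\mathrm M_2(\fo_v):\ \ord_vc\geq n_v,\
\ord_v(ad-bc)=m_v\bigr\}.
\]
At a real place let $f_v$ be the lowest weight matrix coefficient multiplied by
the formal degree:
\[
f_v(g)=\frac{l_v-1}{4\pi}\,\frac{(4\det g)^{k_v}}{(a+d+i(c-b))^{l_v}}\,
\delta(\det g>0),\qquad g=\mat abcd .
\]
Put $f=\prod_vf_v$. Since $\ul\geq4$, the kernel of the Hecke operator at $\fa$
on holomorphic cusp forms is given by the absolutely convergent series
\begin{equation}\label{kernel}
\sum_{\gamma\in G(F)}f(g_1^{-1}\gamma g)
=\frac{\nr(\fa)^{1/2}}{\iota(\fn)}\sum_{\pi\in\Pic(l,\fn)}\lambda_\pi(\fa)
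\sum_{\varphi\in\cB_\pi}\overline{\varphi(g_1)}\,\varphi(g)
\end{equation}
(see \cite{KL}). The sum on the right is finite, and the real numbers
$\lambda_\pi(\fa)$ are the Dirichlet coefficients of $L_\fin(s,\pi)$.

\section{A hyperbolic Poincar\'e series}

Define a left $H(\A)$-invariant function $\Phi=\prod_v\Phi_v$ on $G(\A)$ by
\[
\Phi_v(g)=
\begin{cases}
\left(\dfrac{ad-bc}{(a-ib)(d+ic)}\right)^{k_v}&(v\text{ real}),\\[3mm]
\#\bigl\{(i,j)\in\Z^2:\operatorname{diag}(\varpi_v^i,\varpi_v^j)\,g\in M_v\bigr\}
&(v\text{ finite}),
\end{cases}
\qquad g=\mat abcd .
\]
At a finite place $v\nmid\fa\fn$, scaling both rows to primitive vectors shows
that
\begin{equation}\label{rows}
\Phi_v(g)=\delta\bigl(\max(|a|,|b|)\max(|c|,|d|)\leq|\det g|\bigr).
\end{equation}
We shall integrate the series
\[
\bP(g)=\sum_{\gamma\in H(F)\bsl G(F)}\Phi(\gamma g)
\]
along $g=\ma(t)h$.

\begin{lem}\label{poincare}
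At every point $g$ where $\bP(g)$ converges absolutely,
\[
\bP(g)=\frac{C_l\,\nr(\fa)^{1/2}}{\iota(\fn)\prod_v2^{l_v-1}}
\sum_{\pi\in\Pic(l,\fn)}\lambda_\pi(\fa)
\sum_{\varphi\in\cB_\pi}\overline{Z(\varphi)}\,\varphi(g).
\]
\end{lem}

\begin{proof}
At a finite place, $\int f_v(\ma(x)g)\,d^\times x=\Phi_v(g)$ by definition. At a
real place we may assume $\det g>0$ in computing this integral. Put $A=a-ib$ and
$B=d+ic$, so that $\operatorname{Re}(A\bar B)=\det g>0$. Euler's beta integral
gives
\begin{align*}
\int_{\R^\times}f_v(\ma(x)g)\,d^\times x
&=\frac{l_v-1}{4\pi}\int_0^\infty\frac{(4x\det g)^{k_v}}{(Ax+B)^{2k_v}}\,d^\times x\\
&=\frac{2^{l_v-1}\Gamma(k_v)^2}{2\pi\,\Gamma(l_v-1)}\,\Phi_v(g).
\end{align*}
Since $|Ax+B|\geq(|A|x+|B|)/\sqrt2$, it also gives
$\int|f_v(\ma(x)g)|\,d^\times x\ll_{l}|\Phi_v(g)|$. We may therefore put
$g_1=\ma(x)$ in \eqref{kernel}, integrate over $F^\times\bsl\A^\times$, and
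unfold.
\end{proof}

\section{Spectral side}

Set
\[
\Omega(\pi)=\frac{C_l}{\nr(\ff_\pi)}\,
\frac{L(1/2,\pi)L(1/2,\pi\otimes\eta)}{L^{S_\pi}(1,\pi;\Ad)} .
\]

\begin{prop}\label{spectral}
For $\pi\in\Pic(l,\fn)$ we have
\[
\frac{C_l}{\iota(\fn)\prod_v2^{l_v-1}}
\sum_{\varphi\in\cB_\pi}\overline{Z(\varphi)}Z^\eta(\varphi)
=\frac{\cG}{2D_F}\,\rho_\fn(\pi)\,\Omega(\pi),
\]
where $\rho_\fn(\pi)=\prod_{v\mid\fn}\rho_v$ and each $\rho_v\geq0$. Put
$c=\ord_v\ff_\pi$. If $c=n_v$, then $\rho_v=1$. If $c<n_v$ and
$\eta_v(\varpi_v)=-1$, then
\begin{equation}\label{rho}
\rho_v=\delta(c\equiv n_v\bmod2)\;q_v^{\,c-n_v}\,(1-q_v^{-1})^{-\delta(c=0)} .
\end{equation}
\end{prop}

\begin{proof}
For $\varphi_\pi$, the local factor in \eqref{RS} is $2^{1-l_v}$ at a real place,
by \eqref{gamma}. It is $(1+q_v^{-1})^{-1}$ if $c=1$, since then
$L(1,\pi_v;\Ad)=(1-q_v^{-2})^{-1}$, and it is
$(1+q_v^{-1})^{-1}L(1,\pi_v;\Ad)^{-1}$ if $c\geq2$. Hence
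\[
\|\varphi_\pi\|^2=2D_F\Bigl\{\prod_v2^{1-l_v}\Bigr\}
\frac{\nr(\ff_\pi)}{\iota(\ff_\pi)}\,L^{S_\pi}(1,\pi;\Ad).
\]
Let $\varphi$ correspond to polynomials $p_v$ at $v\mid\fn$ and to $W_v^0$
elsewhere. At $v\mid\ff$ we have
$W^0_v(\ma(t)h_v)=\psi_v(t\varpi_v^{-e_v})W^0_v(t)$, so the local integral in
\eqref{hecke} is $\cG_v$, while $L(s,\pi_v\otimes\eta_v)=1$. Using \eqref{old}
at the other finite places and continuing to $s=0$, we get
\[
Z^\eta(\varphi)=\cG\,L(1/2,\pi\otimes\eta)\prod_{v\mid\fn}p_v(\eta_v(\varpi_v)),
\qquad Z(\varphi)=L(1/2,\pi)\prod_{v\mid\fn}p_v(1).
\]

Fix $v\mid\fn$. Let $\cP_j$ be the space of polynomials of degree at most $j$,
and define $\|p\|^2$ as the mean of $|p/Q|^2$ over the unit circle. By Parseval's
identity this is the local integral in \eqref{RS}. Put
$R_j=\sum_p\overline{p(1)}\,p(\eta_v(\varpi))$, where $p$ runs over any
orthonormal basis of $\cP_j$. As $L(1/2,\pi)$ is real, the asserted identity
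holds with
\[
\rho_v=\frac{\iota(\fp_v^{c})}{\iota(\fp_v^{n_v})}\,\|1\|^2R_j,\qquad j=n_v-c .
\]
Clearly $\rho_v=1$ if $j=0$, and $\rho_v\geq0$ if $\eta_v(\varpi)=1$.

Suppose $j\geq1$ and $\eta_v(\varpi)=-1$. Then $Q$ is a unit vector of
$\cP_{j+1}$. It is orthogonal to $X\cP_j$, because $Xp/Q$ is holomorphic on the
closed disc and vanishes at $0$. Since $Q$ is real, $p\mapsto X^{j+1}p(1/X)$ is
an isometry of $\cP_{j+1}$, and it carries $X\cP_j$ onto $\cP_j$. Thus we have two
orthogonal decompositions
\[
\cP_{j+1}=\C Q\oplus X\cP_j=\C X^{j+1}Q(1/X)\oplus\cP_j .
\]
Multiplication by $X$ is isometric, so computing $R_{j+1}$ from each of them gives
\[
Q(1)Q(-1)-R_j=(-1)^{j+1}Q(1)Q(-1)+R_j .
\]
Hence $R_j=\delta(j\text{ even})\,Q(1)Q(-1)$. If $c\geq1$, then
$\|1\|^2Q(1)Q(-1)=1$ by inspection. If $c=0$, this product is
$(1+q^{-1})/(1-q^{-1})$, because $\|1\|^2=(1+q^{-1})L(1,\pi_v;\Ad)$ and
$L(1,\pi_v;\Ad)^{-1}=(1-q^{-1})Q(1)Q(-1)$. This proves \eqref{rho}.
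\end{proof}

\section{Geometric side}

We sort the terms of $\bP(\ma(t)h)$ by the invariant
$b=\gamma_{12}\gamma_{21}/\det\gamma$. The cosets in $H(F)\bsl G(F)$ with $b=0$
are represented by $\mn(\xi)$ and $\bar\mn(\xi)$ for $\xi\in F$, with the
identity listed twice. Multiplying these on the left by $\mw$ gives the cosets
with $b=-1$. For any other $b\in F$ the cosets are represented, once each, by
\[
\gamma_b\,\ma(\xi)\quad(\xi\in F^\times),\qquad\gamma_b=\mat{b+1}{b}{1}{1}.
\]
Write $\bP(\ma(t)h)=P_{\rm u}(t)+P_{\rm hyp}(t)$, where $P_{\rm u}$ collects the
terms with $b\in\{0,-1\}$.

\subsection{The unipotent term}
Put $\varkappa(\fn)=(1+\sigma(\fn))\bigl(1+\delta(\fn=\fo)\prod_v(-1)^{k_v}\bigr)$
and
\[
U(s)=\bigl(D_F^2\nr(\fn\ff^2)\bigr)^{s/2}L_\fin(1+s,\eta)
\sum_{\fb\mid\fa}\frac{\tilde\eta(\fb)}{\nr(\fb)^s}
\prod_{v\in\Sigma_\infty}\frac{\Gamma(k_v+s)}{(2\pi)^s\Gamma(k_v)} .
\]
Let $U_0$ be the constant term of $U(s)$ at $s=0$. Thus
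\begin{equation}\label{U0}
U_0=L_\fin(1,\eta)\sum_{\fb\mid\fa}\tilde\eta(\fb)\qquad\text{if }\eta\neq\mathbf1 .
\end{equation}

\begin{prop}\label{unipotent}
The series $P_{\rm u}(t)$ converges absolutely for every $t$. Its sum is
integrable on $F^\times\bsl\A^\times$, and
\[
\int_{F^\times\bsl\A^\times}P_{\rm u}(t)\eta(t)\,d^\times t
=\varkappa(\fn)\,\cG\,D_F^{1/2}\,U_0 .
\]
\end{prop}

\begin{proof}
Let $\phi(x)=\Phi(\mn(x)h)$. Its factors at real and at finite places, and their
Fourier transforms, are
\begin{align*}
\phi_v(x)&=(1-ix)^{-k},&
\hat\phi_v(t)&=\frac{(2\pi)^{k}}{\Gamma(k)}\,t^{k-1}e^{-2\pi t}\delta(t>0),\\
\phi_v(x)&=\sum_{j=0}^{m}\delta(x+\varpi^{-e}\in\varpi^{-j}\fo_v),&
\hat\phi_v(t)&=\psi_v(t\varpi^{-e})\sum_{j=0}^{m}q^{j-d/2}\,
\delta(t\in\varpi^{j-d}\fo_v).
\end{align*}
Since $k_v\geq2$, the real factors on both sides are continuous and
$O((1+x^2)^{-1})$, and $\hat\phi(0)=0$. So Poisson summation applies, with
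absolutely convergent sums:
\begin{equation}\label{poisson}
\theta(t):=\sum_{\xi\in F}\phi(\xi/t)=|t|\sum_{\xi\in F^\times}\hat\phi(\xi t).
\end{equation}

Let $z$ be the idele with $z_v=-1$ at real places and $z_v=\varpi_v^{n_v+2e_v}$
at finite places; then $\eta(z)=\sigma(\fn)$. We claim that
$\Phi(\bar\mn(x)h)=\phi(x/z)$. At $v\nmid\ff$ this is immediate from the
definition of $\Phi_v$. At $v\mid\ff$, the matrix $\bar\mn(x)h_v$ has rows
$(1,\varpi^{-e})$ and $(x,1+x\varpi^{-e})$, so by \eqref{rows} both sides equal
$\delta(1+x\varpi^{-e}\in\varpi^e\fo_v)$. Consequently the terms with $b=0$ add
up to $\theta(t)+\theta(z/t)-\phi(0)$. Put $y=|z|^{1/2}$. Off the null set
$|t|=y$, this sum equals
\[
\theta_0(t)+\theta_0(z/t),\qquad\text{where}\quad
\theta_0(t)=\theta(t)-\phi(0)\,\delta(|t|<y).
\]
The terms with $b=-1$ have a zero on the diagonal. They vanish if $\fn\neq\fo$,
since the matrices of $M_v$ have unit diagonal entries for $v\mid\fn$. If
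$\fn=\fo$, then $\Phi(\mw g)=\prod_v(-1)^{k_v}\Phi(g)$. It therefore suffices to
show that $\theta_0$ is integrable and that
$\int\theta_0\,\eta\,d^\times t=\cG D_F^{1/2}U_0$.

On $|t|<y$ we have $\theta_0(t)=\sum_{\xi\neq0}\phi(\xi/t)$, which is integrable
there because $\int_{\A^\times}|\phi(x)||x|^{3/2}d^\times x<\infty$. On
$|t|\geq y$ even $|t|\theta_0(t)$ is integrable, by \eqref{poisson} and
$\int_{\A^\times}|\hat\phi(t)||t|^2d^\times t<\infty$. For $0<s<1$, unfolding
\eqref{poisson} gives
\[
\int_{F^\times\bsl\A^\times}\theta_0(t)\eta(t)\Bigl(\frac{|t|}y\Bigr)^sd^\times t
=y^{-s}\int_{\A^\times}\hat\phi(t)\eta(t)|t|^{1+s}\,d^\times t-\frac{c_0}{s}
\]
with a constant $c_0$, which is zero if $\eta\neq\mathbf1$. The local factors of
the last integral, at real and at finite places, are
\[
\frac{\Gamma(k+s)}{(2\pi)^s\Gamma(k)}\qquad\text{and}\qquad
\cG_v\,q^{d(s+1/2)}L(1+s,\eta_v)\sum_{j=0}^m\eta_v(\varpi)^jq^{-js}.
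\]
So the right-hand side is $\cG D_F^{1/2}U(s)-c_0/s$. Now let $s\to0$ and use
dominated convergence on the left.
\end{proof}

\subsection{The hyperbolic term}
For $b\in F-\{0,-1\}$, set
\[
J(b)=\int_{\A^\times}\Phi(\gamma_b\ma(t)h)\eta(t)\,d^\times t,\qquad
I_v(b)=\int_{F_v^\times}|\Phi_v(\gamma_b\ma(t)h_v)|\,d^\times t .
\]

\begin{lem}\label{local}
\begin{enumerate}
\item If $v$ is real, then
\[
I_v(b)\leq2\pi\,l_v^{-1/2}\,|b(b+1)|_v^{-1/2}\,(|b|_v+|b+1|_v)^{1-k_v}.
\]
\item If $v$ is finite and $v\nmid\ff$, then
\[
I_v(b)=(1+m_v-n_v+\ord_vb)_+\,(1+m_v+\ord_v(b+1))_+ .
\]
\item If $v\mid\ff$, then
$I_v(b)\leq2q_v^{-e_v/2}|\cG_v|\,\delta(\ord_vb\geq-e_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The integrand is even in $t$. For $t>0$ put $u=|b+1|t-|b|/t$ and
$r=|b|+|b+1|$. Then
\[
|\Phi_v(\gamma_b\ma(t))|^{-2/k}=t^{-2}\bigl((b+1)^2t^2+b^2\bigr)(1+t^2)=r^2+u^2,
\]
and $du=(|b+1|t+|b|/t)\,d^\times t\geq2|b(b+1)|^{1/2}d^\times t$. Hence
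\[
I_v(b)\leq|b(b+1)|^{-1/2}\,r^{1-k}\int_\R(1+u^2)^{-k/2}\,du .
\]
As $(1+u^2)^{k/2}\geq1+ku^2/2$, the last integral is at most $2\pi l_v^{-1/2}$.

(2) The matrices $\operatorname{diag}(\varpi^i,\varpi^j)\gamma_b\ma(\varpi^{j'-j})$
whose determinant has order $m$ are
\[
\begin{bmatrix}(b+1)\varpi^{m-j}&b\varpi^{m-j'}\\ \varpi^{j'}&\varpi^j\end{bmatrix},
\qquad(j,j')\in\Z^2,
\]
and $I_v(b)$ counts those lying in $M_v$. The conditions are
$0\leq j\leq m+\ord(b+1)$ and $n\leq j'\leq m+\ord b$.

(3) Put $t=\varpi^eu$ and $B=b+(b+1)u$. The matrix $\gamma_b\ma(t)h_v$ has rows
$((b+1)t,B)$ and $(t,1+u)$, and determinant $t$. By \eqref{rows}, the integrand
is at most $1$, and it vanishes unless
\[
|(b+1)u|\leq q^e,\qquad|B|\leq1,\qquad|B(1+u)|\leq q^{-e}|u| .
\]
The first two conditions give $|b|\leq q^e$. If $|B|\geq|u|$, the third gives
$|1+u|\leq q^{-e}$. If $|B|<|u|$, then $|b(1+u)|=|B-u|=|u|$, and the third gives
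$|B|\leq q^{-e}|b|$. So $u$ lies in the coset of $-1$ or of $-b/(b+1)$ modulo
$1+\varpi^e\fo_v$. Each coset has volume $q^{-e/2}|\cG_v|$.
\end{proof}

\begin{lem}\label{lattice}
For any fractional ideal $\fc$ and any $\e>0$,
\[
\sum_{0\neq b\in\fc}|\nr(b)|^{-1}\prod_{v\in\Sigma_\infty}\max(1,|b|_v)^{-2\e}
\ll_\e\nr(\fc)^{-1-\e}.
\]
\end{lem}

\begin{proof}
The summand is
$|\nr(b)|^{-1-\e}\exp(-\e\sum_{v\in\Sigma_\infty}\bigl|\log|b|_v\bigr|)$. As $b$
runs over the generators of one principal ideal, the vector $(\log|b|_v)_v$ runs
twice over a translate of the logarithmic unit lattice. The exponentials
therefore add up to $O_\e(1)$, uniformly in the translate. The sum of
$\nr(\fb)^{-1-\e}$ over the ideals $\fb\subset\fc$ is $O_\e(\nr(\fc)^{-1-\e})$.
\end{proof}

Put $M=\nr(\fa\ff)$, $Y=\nr(\fn)/M$ and
\[
E_\e(\fn,\fa)=M^\e\,(\|l\|Y)^{-1/2}\max(1,Y)^{1-\ul/2+\e}.
\]

\begin{prop}\label{hyperbolic}
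With an implied constant depending only on $F$ and $\e>0$,
\[
\sum_{b\neq0,-1}\prod_vI_v(b)\ll|\cG|\,\nr(\fa)^{1/2}E_\e(\fn,\fa).
\]
In particular, $P_{\rm hyp}(t)$ converges absolutely for almost all $t$, is
integrable on $F^\times\bsl\A^\times$, and satisfies
$\int P_{\rm hyp}\,\eta\,d^\times t=\sum_{b\neq0,-1}J(b)$.
\end{prop}

\begin{proof}
We may assume $\e\leq1/3$. By Lemma~\ref{local} (2) and (3), only those $b$
contribute for which $b\in\fn(\fa\ff)^{-1}$, and then $b+1\in(\fa\ff)^{-1}$. For
such $b$,
\[
\hgt(b):=\prod_{v\in\Sigma_\infty}(|b|_v+|b+1|_v)
\geq\prod_{v\in\Sigma_\infty}\max(1,|b|_v,|b+1|_v)\geq\max(1,Y).
\]
The product of $I_v(b)$ over the finite places is at most
\[
|\cG|\,\nr(\ff)^{-1/2}\,\tau(\ff)\,\tau(b\fa\ff)\,\tau((b+1)\fa\ff)
\ll|\cG|\,\nr(\ff)^{-1/2}(M\hgt(b))^\e .
\]
Together with Lemma~\ref{local} (1), this bounds our sum by a constant times
\[
\frac{|\cG|\,M^\e\max(1,Y)^{1-\ul/2+3\e}}{(\nr(\ff)\|l\|)^{1/2}}
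\sum_b\frac{\hgt(b)^{-\e}}{|\nr(b)|^{1/2}}\cdot
\frac{\hgt(b)^{-\e}}{|\nr(b+1)|^{1/2}} .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lattice}, applied to $b$ and to
$b+1$, the last sum is
$\ll(Y^{-1-\e}M^{1+\e})^{1/2}\leq Y^{-1/2}M^{1/2+\e}$. This proves the estimate
with $3\e$ in place of $\e$. The remaining assertions follow by unfolding the
sum over $\xi\in F^\times$ and applying Fubini's theorem.
\end{proof}

\section{The relative trace formula}

Set
\[
\cA(\fn,\fa)=\sum_{\pi\in\Pic(l,\fn)}\rho_\fn(\pi)\,\Omega(\pi)\,\lambda_\pi(\fa).
\]
The following is our counterpart of \cite[Theorem 9.1]{ST}.

\begin{thm}\label{RTF}
Let $\ul\geq4$ and $\eta^2=\mathbf1$, and let $\fa,\fn,\ff$ be pairwise coprime.
Then
\[
\cA(\fn,\fa)=\frac{2D_F^{3/2}\,\varkappa(\fn)\,U_0}{\nr(\fa)^{1/2}}
+\frac{2D_F}{\cG\,\nr(\fa)^{1/2}}\sum_{b\in F-\{0,-1\}}J(b).
\]
The second term is $O(E_\e(\fn,\fa))$, with a constant depending only on $F$
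and $\e$.
\end{thm}

\begin{proof}
By Propositions~\ref{unipotent} and \ref{hyperbolic}, Lemma~\ref{poincare}
applies at $g=\ma(t)h$ for almost all $t$. Integrate it against $\eta(t)$ over
$F^\times\bsl\A^\times$. These two propositions evaluate the left-hand side. By
Proposition~\ref{spectral}, the right-hand side gives
$(2D_F)^{-1}\cG\,\nr(\fa)^{1/2}\cA(\fn,\fa)$.
\end{proof}

\subsection*{The proof of Theorem~\ref{ED}}
Define polynomials $\chi_m$ by $\sum_{m\geq0}\chi_m(x)X^m=(1-xX+X^2)^{-1}$. They
are orthonormal for $(2\pi)^{-1}\sqrt{4-x^2}\,dx$. For an ideal $\fa$ supported
on $S$ let $\alpha_\fa=\prod_{v\in S}\chi_{m_v}(x_v)$, so that
$\alpha_\fa(\nu_S(\pi))=\lambda_\pi(\fa)$. We first treat $\alpha=\alpha_\fa$,
keeping track of $\fa$.

Differentiating the generating series, or taking its even part, we find for
$\omega=\pm1$ that
\[
\sum_{m\geq0}(1+\omega+\dots+\omega^m)\chi_m(x)X^m
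=\frac{1-\omega X^2}{(1-xX+X^2)(1-\omega xX+X^2)} .
\]
For $X=q_v^{-1/2}$ and $\omega=\eta_v(\varpi_v)$ this is the first fraction in
\eqref{mu}. Hence
$\int\alpha_\fa\,d\mu_S^\eta=\nr(\fa)^{-1/2}\sum_{\fb\mid\fa}\tilde\eta(\fb)$.
For $\e\leq1/2$, Theorem~\ref{RTF} and \eqref{U0} now give
\begin{equation}\label{full}
\cA(\fn,\fa)=4D_F^{3/2}L_\fin(1,\eta)\int\alpha_\fa\,d\mu_S^\eta
+O_{\e,l,\eta}\bigl(\nr(\fa)^{\ul/2}\,\nr(\fn)^{-\ul/2+1/2+\e}\bigr).
\end{equation}
Indeed, $\varkappa(\fn)=2$ unless $\fn=\fo$, and in that case the discrepancy is
absorbed by the error term. If $\fn$ is square-free, then
$\rho_\fn(\pi)=\delta(\ff_\pi=\fn)$ by \eqref{rho}, so \eqref{full} is the
required formula.

For general $\fn$ and $v\mid\fn$, write $\rho_v(n,c)$ for the local weight of
Proposition~\ref{spectral} at level exponent $n$, with $\rho_v(n,n)=1$ and
$\rho_v(n,c)=0$ for $c>n$. By \eqref{rho} we have $\rho_v(1,c)=\delta(c=1)$ and
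\[
\rho_v(n_v,c)-\beta_v\,\rho_v(n_v-2,c)=\delta(c=n_v)\qquad(n_v\geq2).
\]
Multiplying over $v\mid\fn$, we obtain
\[
\sum_{\pi\in\Pic^*(l,\fn)}\Omega(\pi)\lambda_\pi(\fa)
=\sum_{\substack{\fb^2\mid\fn\\ \fb\text{ square-free}}}
\Bigl\{\prod_{v\mid\fb}(-\beta_v)\Bigr\}\,\cA(\fn\fb^{-2},\fa).
\]
Each ideal $\fn\fb^{-2}$ satisfies the hypotheses of the theorem, so we may
insert \eqref{full}. The coefficients add up to $\nu(\fn)$, which gives the main
term. Since $\beta_v\leq2q_v^{-2}$ and $-\ul/2+1/2+\e\leq-1$, the total error is
\[
\ll\nr(\fa)^{\ul/2}\sum_{\fb^2\mid\fn}\tau(\fb)\,\nr(\fb)^{-2}\,\nr(\fn\fb^{-2})^{-1}
\ll\nr(\fa)^{\ul/2}\,\nr(\fn)^{-1+\e}.
\]

Finally, let $\alpha$ be any even holomorphic function, and put
$z_v=q_v^{s_v/2}$. The function $\alpha\prod_v(z_v-z_v^{-1})$ is holomorphic on
$(\C^\times)^S$ and changes sign under each $z_v\mapsto z_v^{-1}$. Since
$(z-z^{-1})\chi_m(z+z^{-1})=z^{m+1}-z^{-m-1}$, its Laurent expansion yields
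$\alpha=\sum_\fa c(\fa)\alpha_\fa$, and Cauchy's estimates give
$c(\fa)\ll_{\alpha,A}\nr(\fa)^{-A}$ for every $A$. Our error terms grow
polynomially in $\nr(\fa)$, so we may sum over $\fa$. \qed

\section{Subconvexity estimates in the weight aspect}

We prove Theorem~\ref{SC}. All implied constants in this section depend only on
$F$ and $\e$. Like \cite{ST}, we use the non-negativity
$L(1/2,\pi')L(1/2,\pi'\otimes\eta)\geq0$ for cuspidal representations $\pi'$ of
$\PGL(2,\A)$ (\cite{Guo}, \cite{JC}), and the standard bounds
\begin{equation}\label{edge}
L_\fin(1,\eta)\ll\nr(\ff)^\e,\qquad
L_\fin^{S_\pi}(1,\pi;\Ad)\ll(\nr(\ff_\pi)\|l\|)^\e
\end{equation}
(see \cite{Li}; the omitted Euler factors cost only $O(\nr(\ff_\pi)^\e)$).
In particular, all the weights $\rho_\fn(\pi')\Omega(\pi')$ are non-negative.

The asserted bound increases with $\nr(\fn)$, so we may assume $\fn=\ff_\pi$.
Then $\rho_\fn(\pi)=1$, and by \eqref{gamma} and \eqref{edge},
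\begin{equation}\label{omega}
\begin{split}
L_\fin(1/2,\pi)L_\fin(1/2,\pi\otimes\eta)
&=\Omega(\pi)\,\nr(\fn)\,L_\fin^{S_\pi}(1,\pi;\Ad)\prod_v\frac{l_v-1}{4\pi^2}\\
&\ll T^{1+\e}\,\Omega(\pi).
\end{split}
\end{equation}
For $\fa$ prime to $\fn\ff$, Theorem~\ref{RTF} gives
\begin{equation}\label{moment}
\cA(\fn,\fa)\ll\nr(\fa\ff)^\e
\bigl\{\nr(\fa)^{-1/2}+(\nr(\fa\ff)/T)^{1/2}\bigr\}.
\end{equation}

Let $K=K_0\,(T\,\nr(\ff))^\e\max(1,T/\nr(\ff))^{1/6}$, and let $\mathcal S$ be
the set of finite places $v\nmid\fn\ff$ with $K<q_v\leq2K$. The ideal $\fn\ff$
has at most $\log_2(T\,\nr(\ff))$ prime factors. By the prime ideal theorem, we
therefore have $R:=\#\mathcal S\gg K/\log K$ once $K_0$ is large enough in terms
of $F$ and $\e$. Since $\lambda_\pi(\fp_v)^2-\lambda_\pi(\fp_v^2)=1$, for each
$v\in\mathcal S$ there are $\fb_v\in\{\fp_v,\fp_v^2\}$ and $\omega_v=\pm1$ with
$\omega_v\lambda_\pi(\fb_v)\geq1/2$. The Hecke relations give, for all
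$\pi'\in\Pic(l,\fn)$,
\[
\Bigl(\sum_{v\in\mathcal S}\omega_v\lambda_{\pi'}(\fb_v)\Bigr)^2
=R+\sum_{v\in\mathcal S}\ \sum_{\fo\neq\fb\mid\fb_v}\lambda_{\pi'}(\fb^2)
+\sum_{v\neq w}\omega_v\omega_w\lambda_{\pi'}(\fb_v\fb_w).
\]
Apart from $R$, the right-hand side has at most $2R^2$ terms
$\pm\lambda_{\pi'}(\fa)$, each with $K^2\leq\nr(\fa)\leq16K^4$. Multiply by
$\rho_\fn(\pi')\Omega(\pi')$ and sum over $\pi'$. The left-hand side is then at
least $R^2\Omega(\pi)/4$, so \eqref{moment} yields
\[
\Omega(\pi)\ll(K\,\nr(\ff))^{4\e}
\bigl\{K^{-1}+K^2(\nr(\ff)/T)^{1/2}\bigr\}.
\]
Inserting this and the value of $K$ into \eqref{omega}, and renaming $\e$, we
obtain Theorem~\ref{SC}. \qed

\end{document}
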